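\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Invisible bodies of almost full volume and\\ invisible bodies with a prescribed cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parallel flow of particles is reflected elastically by a body. We show that by removing an arbitrarily small volume one can make any body invisible, with at most three reflections per particle, or trackless, with at most two. Neither number can be lowered. We also show that an invisible body can be inscribed in a cylinder of any given height if and only if the base of the cylinder is not convex.
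\end{abstract}

\section{Introduction}

Let a mirror body be placed in a homogeneous parallel flow of point particles. The body has {\it zero resistance} if the particles leave it with their original velocity. It is {\it trackless} if the outgoing flow is also homogeneous, and {\it invisible} if every particle returns to its original line. Aleksenko and Plakhov \cite{AP} discovered that bodies of all three kinds exist. Their examples have special shapes, and those that nearly fill their convex hull need many reflections.

Here we prove that {\it every body contains an invisible body of almost the same volume, from which each particle is reflected at most three times}. For a trackless body two reflections suffice. We then prescribe a cross section of the body that coincides with its whole shadow, and prove that {\it every nonconvex plane domain is such a cross section of an invisible body, of any given height}. These results answer the second and third open questions of \cite{AP}. All our bodies have connected interior and finitely many smooth faces.

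Section 2 fixes the terminology, and section 3 reviews what was known. The first result is proved in section 4. The second is proved in section 5, which ends with lower bounds for the number of reflections and some open questions.

\section{Notation and definitions}

Points of $\R^3$ are written $(x,z)$, where $x\in\R^2$ and $z$ is the height. The flow has velocity $v_0=(0,0,-1)$. A {\it body} is the closure of a bounded connected open subset of $\R^3$, with boundary made of finitely many smooth pieces. A {\it domain} is defined in the same way in $\R^2$. Reflection is defined at regular boundary points only.

\medskip\noindent{\bf Definition.}

{\bf D$_1$}. {\it A body $B$ has {\rm zero resistance} if, for almost all $x$, the particle falling along the vertical line over $x$ makes finitely many reflections and leaves with velocity $v_0$. Let its final line lie over $x^+(x)$.}

{\bf D$_2$}. {\it Such a body is {\rm trackless} if the map $x\mapsto x^+(x)$ preserves area.}

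{\bf D$_3$}. {\it It is {\rm invisible} if $x^+(x)=x$ almost everywhere.}
\medskip

Let $m(B)$ be the least $m$ such that almost every particle makes at most $m$ reflections. Let $\kappa(B)$ be the volume of $B$ divided by that of its convex hull.

A body $B$ is {\it inscribed} in the cylinder $\Om\times[0,h]$ if
\begin{equation}\label{ins}
\Om\times\{c\}\subset B\subset\Om\times[0,h]
\end{equation}
for some $c$. The {\it kernel} $\ker\Om$ of a domain $\Om$ is the convex set of all $x$ such that $[x,y]\subset\Om$ for every $y\in\Om$. It is nonempty exactly when $\Om$ is star-shaped.

\section{Problems of zero resistance and invisibility}

1. In Newton's problem of minimal resistance the infimum generally becomes zero once multiple reflections are allowed; see the survey \cite{P09}. Plakhov \cite{P14} showed that double impacts are enough for this. These results concern the infimum. For bodies inscribed in a cylinder with convex base it is never attained \cite[Proposition 1]{AP}.

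2. Inscribed invisible bodies were found in \cite{AP} for $h$ large and $\Om$ a ring or one of certain polygons with right angles. Question 2 there asks which other bases are possible. Question 3 asks for
$$\kappa_m=\sup\{\kappa(B):\ B\text{ has zero resistance},\ m(B)\le m\},\qquad m\ge2,$$
for which it was shown that $\kappa_m\ge14/27$ and $\kappa_m\to1$. We know of no later answer to either question.

3. Later work increased the number of directions of invisibility. There are bodies invisible in two orthogonal directions \cite{PR1}. Sets with infinitely many pieces can be invisible in three orthogonal directions \cite{PR2}. In the plane, a disc can be hidden in finitely many commensurable directions by adding infinitely many pieces in a small neighborhood of it \cite{P15}. We work with one direction and finitely many pieces.

Several of our tools come from these papers. Confocal parabolas are used in \cite{PR1,PR2}, small mirrors near a focus in \cite{P15}, and the gluing of rotated prisms in \cite{AP}. The computation with pairs of mirrors is related to the periscope theorem \cite{PTT}. Besicovitch's method was brought into resistance problems by Plakhov; see \cite{P14}. We use versions of it due to Kahane \cite{Ka} and Keich \cite{Ke}. Lemma \ref{select} is close in spirit to the point--line configurations of Logunov and Zakharov \cite{LZ}, but it must serve every point of a prescribed grid.

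\section{Trackless and invisible bodies of almost full volume}

\begin{theorem}\label{t1}
For any body $K$ and any $\ve>0$ there exist

(a) a trackless body $B\subset K$ with $m(B)=2$ and $\Vol(K\setminus B)<\ve$;

(b) an invisible body $B\subset K$ with $m(B)=3$ and $\Vol(K\setminus B)<\ve$.

\noindent In particular, $\kappa_m=1$ for all $m\ge2$.
\end{theorem}

We first describe the mirrors used in both of our theorems. The paraboloids
$$z=\zeta\pm\frac{|x-y|^2-t^2}{2t},\qquad t>0,$$
have focus $(y,\zeta)$. We call them {\it upper} $(+)$ and {\it lower} $(-)$. Let $Q\subset\R^2$ be a closed square. Take an upper paraboloid $u$ with focus $F=(y,\zeta)$ and parameter $t_0$, and a lower one $w$ with focus $F'=(y',\zeta')$ and parameter $t_0'$, such that $u>\zeta$ and $w<\zeta'$ on $Q$. The segments joining either graph over $Q$ to its focus form its {\it cone}.

A {\it scheme} over $Q$ is a family of broken lines, indexed by $x\in Q$, that begin and end with half-lines of direction $v_0$. We use four types, with the following vertices.

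\smallskip
(A) $(x,u(x)),\ F,\ (x,w(x))$. Here $F=F'$ and $t_0\ne t_0'$.

(B) $(x,u(x)),\ F,\ F',\ (x,w(x))$. Here $\zeta>\zeta'$, $y\ne y'$, and the line $yy'$ misses $Q$.

(A$^\circ$), (B$^\circ$) The same, with the last vertex deleted.
\smallskip

A scheme is not a billiard motion, since it requires many different normals at a focus. However, each focus can be replaced by a small mirror with no error in the outgoing lines.

\begin{lemma}\label{mirrors}
Given a scheme, for small $\mu>0$ there are analytic maps $P_1,\dots,P_m:Q\to\R^3$ that converge uniformly to its vertices as $\mu\to0$ and have the following properties. Each $P_i(Q)$ is a smooth graph, in some direction, over a convex plane set. The broken line with vertices $P_i(x)$ and with initial and final direction $v_0$ obeys the reflection law at these surfaces. The point $P_1(x)$ lies over $x$, and for types {\rm A} and {\rm B} so does $P_m(x)$.

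For type {\rm A} the same holds in the plane, with $Q$ an interval.
\end{lemma}

\begin{proof}
For $\xi\in\R^2$ put $E(\xi)=\big(\xi,(1-|\xi|^2)/2\big)$ and $a(\xi)=E(\xi)/|E(\xi)|$. Then
$$a(\xi)-v_0=\frac{2(\xi,1)}{1+|\xi|^2},\qquad (\xi,1)\cdot E(\xi)=\frac{1+|\xi|^2}2,\qquad (\xi,1)\cdot dE(\xi)=0.$$
The reflection law says that the jump of the unit velocity is normal to the mirror. So if $U,W$ are functions on $Q$, $\xi=-\nabla U$ and $\xi'=-\nabla W$, then the graph of $U$ turns $v_0$ into $a(\xi)$, and the graph of $W$ turns $a(\xi')$ into $v_0$. For any functions $t,t'$ on $Q$, the points
$$P=(x,U)+tE(\xi),\qquad P'=(x,W)-t'E(\xi')$$
satisfy
\begin{equation}\label{dt}
(a(\xi)-v_0)\cdot dP=dt,\qquad (a(\xi')-v_0)\cdot dP'=-dt'.
\end{equation}
For $(U,W,t,t')=(u,w,t_0,t_0')$ we have $P=F$ and $P'=F'$. We deform these four functions.

{\it Type} A. Put $r=|x-y|$, $T=t_0+t_0'$ and $s=(1/t_0+1/t_0')\,r^{2\mu/(1-\mu)}$. Since $t_0\ne t_0'$, the equations $t+t'=T$, $1/t+1/t'=s$ define analytic functions $t(r),t'(r)$ close to $t_0,t_0'$. Define functions $U,W$ of $r$ by
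$$\frac{dU}{dr}=\frac{(1-\mu)r}{t},\qquad W=U+\frac T2-\frac{(1-\mu)^2r^2s}{2},$$
with $U=u$ at one point of $Q$. Then $dW/dr=-(1-\mu)r/t'$. Both $P$ and $P'$ lie over $y+\mu(x-y)$, and the formula for $W$ says that their heights agree. Thus $P=P'$ describes a graph over a square. By (\ref{dt}), $(a(\xi)-a(\xi'))\cdot dP=dt+dt'=0$, which is the reflection law at $P$.

{\it Type} B. Write $F'-F=\tau E(\xi_0)$ with $\tau>0$, and put $T=t_0+\tau+t_0'$. The points $x_*=y-t_0\xi_0$ and $x_*'=y'+t_0'\xi_0$ lie on the line $yy'$, hence outside $Q$. Set
$$f=\frac{|x-x_*|^{2/(1-\mu)}}{2t_0},\quad f'=\frac{|x-x_*'|^{2/(1-\mu)}}{2t_0'},\quad t=\frac{2f}{|\nabla f|^2},\quad t'=\frac{2f'}{|\nabla f'|^2},$$
$$U=f-\xi_0\cdot x+{\rm const},\qquad W=-f'-\xi_0\cdot x+{\rm const},$$
with constants that give $u,w$ at $\mu=0$. The points $R=P-tE(\xi_0)$ and $R'=P'+t'E(\xi_0)$ lie over $x_*+\mu(x-x_*)$ and $x_*'+\mu(x-x_*')$. Moreover,
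$$(\xi_0,1)\cdot R=\xi_0\cdot x+U-\tfrac t2|\xi-\xi_0|^2,\qquad (\xi_0,1)\cdot R'=\xi_0\cdot x+W+\tfrac{t'}2|\xi'-\xi_0|^2$$
are constant. Hence $R$ and $R'$ describe plane parallelograms, and $P$ and $P'$ are graphs over them in the direction $E(\xi_0)$.

The vector $R'-R$ is constant, with horizontal part $(1-\mu)T\xi_0$. Changing the constant in $W$ by $O(\mu)$, we get $R'-R=(1-\mu)TE(\xi_0)$. Then $P'-P$ has direction $a(\xi_0)$. Finally, $(a(\xi_0)-v_0)\cdot dP=dt$ and $(a(\xi_0)-v_0)\cdot dP'=-dt'$. Together with (\ref{dt}) this gives the reflection law at $P$ and $P'$.

For type A$^\circ$ take $P_1=(x,u)$ and $P_2=F+\mu(P_1-F)$. For type B$^\circ$ take $P_1,P_2$ as in type B, and a flat third mirror through $F'$ with normal $(\xi_0,1)$.
\end{proof}

At a given vertex of a scheme, let $v(x),v'(x)$ be the incoming and outgoing unit velocities. Put $n=v'-v$, and consider the convex cone
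$$\Gamma=\{e\in\R^3:\ e\cdot n(x)>0\text{ for all }x\in Q\}.$$
Call the scheme {\it narrow} if, at every vertex, $\Gamma$ contains all the vectors $-v(x)$, $v'(x)$ and also a horizontal unit vector $b$. In none of the four types is $n$ vertical. So a scheme is narrow when $Q$ is small, uniformly when the other data range over a compact set.

Narrowness persists under small perturbations, including that of Lemma \ref{mirrors}. By the mean value theorem, every chord of $P_i(Q)$ is orthogonal to one of its normals, and so does not belong to the corresponding cone $\Gamma$. Consequently
\begin{equation}\label{behind}
P_i(x)+e\ne P_i(x')-e'\qquad\text{for }x,x'\in Q,\ e\in\Gamma,\ e'\in\Gamma\cup\{0\}.
\end{equation}
Thus we may put material behind a mirror by sweeping it in the direction $-b$, and the segments arriving at or leaving this mirror meet the material only at their reflection points. The same holds for material vertically below the mirror near $u$, or vertically above the mirror near $w$.

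\begin{proof}[Proof of Theorem \ref{t1}]
Choose a finite union $K'\subset K$ of cubes of a coordinate grid of mesh $a$, with connected interior and $\Vol(K\setminus K')<\ve/2$. Fix a small $\theta\in(0,1/4)$.

{\it Step 1. A permutation.} Fix $n$, and write $x\in[0,1)$ as
$$x=\sum_{k=1}^n(2\alpha_k+\beta_k)4^{-k}+\hat x,\qquad\alpha_k,\beta_k\in\{0,1\},\quad0\le\hat x<4^{-n}.$$
Put $\sigma(x)=1+\sum_{k=1}^n(\alpha_k+2\beta_k)4^{-k}+\hat x$. This piecewise translation maps $[0,1)$ bijectively onto $[1,2)$, and $|\sigma(x)-x-1|<1/3$. Let
$$Y_\lambda=\{(1-\lambda)x+\lambda\sigma(x):\ x\in[0,1)\}.$$
Consider the four-corner Cantor set $C\times C$, where $C=\{\sum_{k\ge1}\alpha_k4^{-k}\}$. Up to a translation and finitely many points, $Y_\lambda$ is the image of its $n$th generation under $(p,q)\mapsto(2-\lambda)p+(1+\lambda)q$. Almost every orthogonal projection of $C\times C$ has length zero, by Besicovitch's projection theorem \cite[Chapter 18]{M}. Hence $\int_0^1|Y_\lambda|\,d\lambda\to0$ as $n\to\infty$. Put $g=\theta/10$ and fix $n$ for which this integral is less than $g$.

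{\it Step 2. Parabolic arcs in a strip.} Let $l=4^{-n}/2$ and $J=[0,2-gl]$. Call the intervals $[jl,(j+1-g)l]$, $0\le j<2/l$, {\it blocks}. Fill each block from end to end with closed {\it cells} of length $\delta$ separated by gaps of length $g\delta$. The cells cover all but a fraction $2g$ of $J$. The map $\sigma$ pairs the cells by translations through even multiples of $l$. So the midpoint $y_I$ between the center of a cell $I$ and that of its partner is again the center of a cell.

Let $h_+,h_-\ge1/g$ be given, and then take $\delta$ small. Over each cell $I$ draw an upper and a lower parabolic arc with focus $(y_I,0)$, whose heights at the endpoint of $I$ farther from $y_I$ are $h_+$ and $-h_-$.

We claim that the cone of each arc misses all other arcs. Consider an upper arc, and write $h=h_+$. All upper arcs lie within $O(\delta)$ of the height $h$, and at such heights the cone is within $O(\delta)$ of its own arc. So only arcs of the same block matter, and these are translates of the given one.

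Measure the abscissa $X$ from the top of the arc towards the focus, and let the focus be at $X=D<1$. The cone lies in the region $X\ge0$, $z\le h-hX/D$. The arc lies above its tangent at $X=0$, whose slope is
$$-\frac{h+\sqrt{h^2+D^2}}{D}>-\frac{(2+g)h}{D}.$$
A point of another arc of the block with $X\ge0$ has $X=j(1+g)\delta+X'$, where $j\ge1$ and $0\le X'\le\delta$. Since $(2+g)X'\le X$ and $X>0$, its height exceeds $h-hX/D$. This proves the claim.

At height $z$ the upper cones lie within $O(\delta)$ of $Y_\lambda\cup Y_{1-\lambda}$, where $\lambda=(1-z/h_+)/2$. For small $\delta$ their union therefore has area less than $2gh_+$. The lower cones are estimated in the same way. Add to the cones the vertical half-lines above the upper arcs and below the lower arcs, and the vertical lines that miss the cells. The resulting set covers a fraction less than $\theta/2$ of the rectangle $\Pi=J\times[-h_-,h_+]$.

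{\it Step 3. A plane figure.} For (a) take $h_+=h_-$. A particle falling at $x\in I$ passes through the focus, meets the lower arc of the partner cell, and leaves vertically at $2y_I-x$. This map preserves length.

For (b) take $h_+\ne h_-$. The two arcs over $I$ form a narrow scheme of type A. Move the foci slightly along $z=0$ to make them distinct, and apply Lemma \ref{mirrors}. Each focus lies between the two arcs of a cell, away from all vertical rays, and each cone meets $z=0$ only at its own focus. So for small $\mu$ the middle mirror of a scheme obstructs no other rays.

In either case let $G$ be the union of the following sets:
\begin{itemize}
\item a thin layer behind each mirror, as described after (\ref{behind}), taken vertically for the outer mirrors;
\item two thin rectangles, the {\it walls}, running along the vertical sides of $\Pi$ and joining the upper and lower layers of the two extreme cells;
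\item finitely many closed squares in $\Pi$ that miss all trajectories and cover all but a fraction $\theta$ of $\Pi$.
\end{itemize}
The walls obstruct nothing, because the inclined segments reach the sides of $\Pi$ only at endpoints of mirrors. So almost every trajectory described above is a billiard trajectory outside $G$. With the perturbations in (b) small, we may assume that every component of $\Int G$ has points at a height at which $G$ contains both sides of $\Pi$.

{\it Step 4. Gluing.} A {\it column} of $K'$ is the union of all its cubes with a given horizontal projection. Let a column have lowest height $z_0$ and highest height $z_1$. Divide its base into $N^2$ equal squares, with the same $N\ge2$ for all columns. Scale and place $\Pi$ so that its width is $a/N$ and its range of heights is $[z_0+\theta a,z_1-\theta a]$. In (a) the level of the foci is the midpoint of this range. In (b) choose for it a different height, interior to the middle half of one of the cubes of the column. For $N$ large we have $h_\pm\ge1/g$ in every column, so Steps 2 and 3 apply.

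Color all the small squares as a chessboard. Over a black square extend $G$ to a prism in the first horizontal direction, and over a white square in the second. Intersect each prism with its column, and let $B$ be the closure of the interior of the union. No mirror is removed by this intersection, and each particle stays over one small square. Thus $B$ is trackless with $m(B)=2$ in (a), and invisible with $m(B)=3$ in (b). Also $\Vol(K'\setminus B)=O(\theta)$, with a constant depending only on $K'$.

It remains to see that $\Int B$ is connected. A vertical face separating two adjacent prisms carries an end of one of them and a wall of the other. Within a cube, each component of the interior of a prism reaches both its ends. At least one of these ends lies against a wall of another prism in the same cube. So all these components belong to one component of $\Int B$. For the same reason adjacent prisms are linked, in one cube or in horizontally adjacent cubes. Vertically adjacent cubes are linked by the walls. Since $\Int K'$ is connected, so is $\Int B$.

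Taking $K$ convex in (a) gives $\kappa_m=1$ for all $m\ge2$.
\end{proof}

\section{Invisible bodies inscribed in a cylinder}

\begin{theorem}\label{t2}
Let $\Om$ be a nonconvex domain, $0<c<h$ and $\ve>0$. Among the bodies that satisfy {\rm(\ref{ins})} and have volume greater than $h|\Om|-\ve$ there are

(a) an invisible body with $m(B)\le4$, and one with $m(B)=3$ if $\Om$ is not star-shaped;

(b) a body of zero resistance with $m(B)\le3$, and one with $m(B)=2$ if $\Om$ is not star-shaped.
\end{theorem}

We can no longer leave gaps between the mirrors. Moreover, when $h$ is small the particles must travel almost horizontally past many other mirrors. The next two lemmas deal with this.

\begin{lemma}\label{sparse}
Let $X\subset\R^3$ be bounded, let $e\in\R^2$ be a unit vector, and let $k,\beta>0$ and $0<\eta<L$. There are a compact set $Z$ that meets every vertical line in length less than $\beta$, and a Borel function $\tilde k:X\to[k,k+\beta]$, such that
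$$\big(x+se,\ z-\tilde k(x,z)s\big)\in Z\qquad\text{for }(x,z)\in X,\ \eta\le s\le L.$$
\end{lemma}

\begin{proof}
Cut $X$ into finitely many parts on each of which $p=x\cdot e$ varies by at most $\eta/2$. It suffices to treat one part, making the vertical sections of $Z$ arbitrarily short. Choose the origin so that $p\in[-\eta,-\eta/2]$ on this part. The points required to be in $Z$ then have $p\in[0,L]$.

Put $\omega=2^{-n}(2L+\eta)$. For $\alpha\in\{0,1\}^n$ and $i\in\mathbb Z$ consider the slab
$$0\le\frac{z+kp}\beta-\ell_\alpha(p)-\frac{i\eta}2\le\omega,\qquad\text{where }\ \ell_\alpha(p)=\sum_{j=1}^n\alpha_j2^{-j}\Big(\frac{2jL}n-p\Big).$$
For $p\in[-\eta,-\eta/2]$ the numbers $c_j=2jL/n-p$ increase and lie in $[\eta/2,2L+\eta]$. A number in $[0,2^{1-j}c_j]$ is brought into $[0,2^{-j}c_j]$ by subtracting $0$ or $2^{-j}c_j$. By induction, every number in $[0,\eta/2]$ exceeds some $\ell_\alpha(p)$ by an amount in $[0,\omega]$. So the slabs cover our part of $X$. The number of values of $i$ needed for this is bounded independently of $n$.

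Now let $p\in[0,L]$, and choose $1\le j\le n/2+1$ with $|2jL/n-p|\le2L/n$. The terms of $\ell_\alpha(p)$ with index at least $j$ have total absolute value at most
$$\frac{2L}n\sum_{\nu\ge0}(\nu+1)2^{-j-\nu}=\frac{8L}n\,2^{-j}.$$
The sum of the earlier terms takes at most $2^{j-1}$ values. So the slabs with a fixed $i$ meet a vertical line with this $p$ in length at most $\beta(8L/n+2^{n/2}\omega)$, which tends to zero as $n\to\infty$.

Let $Z$ be the part of the needed slabs that lies in a large closed ball and has $0\le p\le L$. Let $-\tilde k(x,z)$ be the slope of the first slab containing $(x,z)$. Since the slope of $\ell_\alpha$ is in $[-1,0]$, we have $\tilde k\in[k,k+\beta]$.
\end{proof}

\begin{lemma}\label{select}
Let $X\subset\R^2$ be bounded, let $\mathcal D\subset\R^2\setminus\{0\}$ be finite, and let $C,\ve>0$. The following holds for all small $\delta$. Given distinct points $x_j\in X$ of a square lattice of mesh $\delta$ and vectors $d_j\in\mathcal D$, there are segments $S_j$ from $(x_j,z_j)$ to $(y_j,0)$ such that

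(i) $1-\ve<z_j<1-C\delta$ and $|y_j-x_j-d_j|<\ve$;

(ii) the distance from $(x_i,z_i)$ to $S_j$ exceeds $C\delta$ whenever $i\ne j$;

(iii) the $C\delta$-neighborhood of $\bigcup_jS_j$ has volume less than $\ve$.
\end{lemma}

\begin{proof}
We use the local lemma \cite{EL}: if each of finitely many events has probability at most $p$ and is independent of the family of all the others except at most $M\ge1$ of them, and $4pM\le1$, then with positive probability none occurs.

Take $H$ small, then $\eta<H$ small, then $\beta<H/(2|\mathcal D|)$. For each $d\in\mathcal D$ apply Lemma \ref{sparse} to $X\times[1-2H,1-H]$, with $e=d/|d|$, $k=1/|d|$ and $L=\max_{\mathcal D}|d|$. Let $Z$ be the union of the resulting sets. By compactness, there is $\rho>0$ such that the closed $\rho$-neighborhood $Z_\rho$ still meets each vertical line in length less than $H/2$. Assume $\delta<\eta$ and $C\delta<\min(\rho,H)$.

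Choose the $z_j$ independently, each uniformly among the heights $z\in[1-2H,1-H]$ with $(x_j,z)\notin Z_\rho$. These heights form a set of length at least $H/2$. Let $S_j$ descend from $(x_j,z_j)$ in the horizontal direction $e_j=d_j/|d_j|$, with the slope given by Lemma \ref{sparse} for $d_j$. Then (i) holds for $H$ small. The neighborhood in (iii) lies over a fixed bounded set, and is contained in the union of $Z_\rho$ and a horizontal layer of thickness $O(H)$. So (iii) also holds for $H$ small.

Suppose that (ii) fails for $(i,j)$. The point of $S_j$ nearest to $(x_i,z_i)$ is then outside $Z$. Hence $x_i$ is within $C\delta$ of the segment $x_j+[0,\eta]e_j$. This condition does not involve the random heights. Since $\mathcal D$ is finite, each index occurs in at most $C_1\eta/\delta$ ordered pairs that satisfy it. For fixed $z_j$, failure confines $z_i$ to an interval of length $C_2\delta$. Here $C_1,C_2$ depend only on $C$ and $\mathcal D$. We may thus take $p=2C_2\delta/H$ and $M=2C_1\eta/\delta$, and the local lemma gives (ii) provided that $\eta\le H/(16C_1C_2)$.
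\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) We use schemes of type A if $\Om$ is not star-shaped ({\it case} A), and of type B otherwise ({\it case} B).

{\it Step 1. Routes around the cross section.} In case A, every $x\in\Om$ has a point $y\in\Int\Om$ such that $[x,y]$ leaves $\Om$. This condition is open, and the powers of $\lambda<1$ form a $(1-\lambda)$-net in $(0,1)$. By compactness, for every $\lambda$ close enough to $1$, each $x\in\Om$ has $y\in\Int\Om$ and $N\ge1$ with $x+\lambda^N(y-x)\notin\Om$. Move $y$ so that none of the points $x+\lambda^j(y-x)$, $0\le j\le N$, is on $\partial\Om$. Two consecutive ones then give a vector $d\ne0$ with
\begin{equation}\label{routeA}
x+d\in\Int\Om,\qquad x+\lambda d\notin\Om.
\end{equation}
Define $\zeta=\zeta'$ by $h-c=\lambda(h-\zeta)$. We may fix $\lambda$ so that $0<\zeta<c$ and $\zeta\ne h/2$.

In case B, there are two interior points of $\Om$ whose midpoint is outside $\Om$. Moving them slightly, we get for each $x\in\Om$ linearly independent vectors $d,d'$ with
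\begin{equation}\label{routeB}
x+d,\ x+d'\in\Int\Om,\qquad x+(d+d')/2\notin\Om.
\end{equation}
Fix $0<\zeta'<\zeta<h$ with $\zeta+\zeta'=2c$.

In both cases a neighborhood of $\Om$ is covered by finitely many compact sets, on each of which one choice of $d$, or of $(d,d')$, works.

{\it Step 2. Schemes that do not obstruct one another.} Take a grid of small mesh $\delta$ whose lines meet $\partial\Om$ in finitely many points; almost every position of the grid will do. To the center of each grid square $Q$ meeting $\Int\Om$ assign vectors from Step 1.

Apply Lemma \ref{select} to these centers and the vectors $d$. Transform the segments by the affine change of height that sends $0,1$ to $\zeta,h$. The segment of $Q$ now ends at a point $(y_Q,\zeta)$. Let $u_Q$ be the upper paraboloid with this focus passing through the other end of the segment.

Lower paraboloids $w_Q$ with foci $(y_Q',\zeta')$ are obtained likewise, by sending the heights $0,1$ to $\zeta',0$. In case A use the same segments as before. The two foci then coincide, and the two parameters differ because $\zeta\ne h/2$. In case B use a second application of Lemma \ref{select}, to the vectors $d'$.

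The slopes of the paraboloids over their squares are bounded independently of $\delta$. So each mirror is within $O(\delta)$ of the end of its segment, and each cone is within $O(\delta)$ of the segment. In Lemma \ref{select} take $C$ large, the tolerance small, and then $\delta$ small. We get narrow schemes over the squares $Q$ with the following properties; the first uses (\ref{routeA}) or (\ref{routeB}).
\begin{enumerate}
\item[(P1)] The foci lie over $\Int\Om$, and no broken line meets $\Om\times\{c\}$.
\item[(P2)] The upper mirrors lie in $\max(c,\zeta)<z<h$, the lower ones in $0<z<\zeta'$, and the mirrors of each square miss the cones of all other squares.
\item[(P3)] The union $\mathcal W$ of the broken lines meets $\Om\times[0,h]$ in volume less than $\ve$.
\end{enumerate}
Choose finitely many closed coordinate cubes in the interior of the cylinder that miss $\mathcal W$ and cover a volume greater than $h|\Om|-\ve$. Choose $\gamma>0$ so small that the layers $|z-u_Q|\le\gamma$ and $|z-w_Q|\le\gamma$ over the squares $Q$ are pairwise disjoint, miss the cubes, and satisfy (P2) in place of the mirrors.

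{\it Step 3. Making room for supports.} The mirrors and cubes will be joined by vertical rods, and the cones must be steered around these. Choose a finite set of points $q\in\Int\Om$, with one in each component of each $\Int(Q\cap\Om)$ and one under the interior of each cube. By a generic choice we may assume that no $q$ lies on a grid line or equals any $y_Q$, that in case B no $q$ lies on a line $y_Qy_Q'$, and that all lines $y_Qq$ and $y_Q'q$ meet $\partial\Om$ in finitely many points.

For each $Q$, the lines $y_Qq$ cut the plane into convex sectors, and so do the lines $y_Q'q$. Together they cut $Q$ into closed convex polygons $D$. To each $D$ we assign a slightly perturbed copy of the scheme of $Q$, to be used only for $x\in D$. It is obtained in two moves.

The first move is needed only in case B. Define the {\it rank} of $D$ as the number of lines $y_Q'q$ that separate $\Int D$ from $y_Q$. An upper paraboloid with a fixed focus decreases strictly with its parameter. Change the parameters slightly so that polygons of smaller rank have strictly lower upper paraboloids, over all of $Q$. Do the same for the lower paraboloids, exchanging $y_Q$ with $y_Q'$ and reversing the vertical direction.

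The second move is much smaller. Shift the upper focus horizontally from $y_Q$ to a point $y_D$ of the open sector at $y_Q$ that contains $\Int D$. Shift the lower focus from $y_Q'$ to $y_D'$ by the same rule. In case A keep $y_D'=y_D$. Make the foci of all the polygons, from all the squares, distinct.

Both moves can be so small that the mirrors move by less than $\gamma/2$, and that narrowness, (P1), and the disjointness from the cubes and from the layers of other squares persist. Let $\mathcal W_1$ be the union, over all $D$, of the new broken lines with $x\in D$. It is a closed set.

For $x\in D$ the segment $(x,y_D]$ lies in an open sector, and therefore contains no point $q$. The same holds for $(x,y_D']$. In case B the segment $[y_D,y_D']$ also misses the points $q$. Hence $\mathcal W_1$ misses the {\it rods}
$$\{q\}\times\big[\,w_Q(q)+\tfrac34\gamma,\ u_Q(q)-\tfrac34\gamma\,\big],\qquad q\in Q.$$

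{\it Step 4. Assembly.} The set $\mathcal W_1$ meets the planes $z=\zeta$ and $z=\zeta'$ only at the foci. Choose $\rho$ so that, in each of these planes, the discs of radius $3\rho$ about the foci are disjoint, lie over $\Int\Om$, and miss the rods. Remove the concentric open discs of radius $\rho$ from $\Om\times\{\zeta\}$ and $\Om\times\{\zeta'\}$. These perforated plates, the plate $\Om\times\{c\}$, the rods and the cubes form a compact set disjoint from $\mathcal W_1$. Thicken the plates vertically, and the rods into thin boxes, keeping a positive distance from $\mathcal W_1$.

Apply Lemma \ref{mirrors} to the scheme of each $D$, with $\mu$ small. Let $U_D,W_D$ be the functions whose graphs are its first and last mirrors. Add the {\it caps}
$$u_Q-\gamma\le z\le U_D\quad\text{and}\quad W_D\le z\le w_Q+\gamma,\qquad x\in D\cap\Om.$$
For every inner mirror add the {\it holder} $P_i(Q)-[0,2\rho]\,b$, where $b$ is the horizontal vector from the definition of narrowness. Let $B$ be the closure of the interior of the union of all these parts.

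The set $B$ satisfies (\ref{ins}) and contains the cubes. It is bounded by finitely many analytic pieces and by parts of $\partial\Om\times\R$. Only caps and plates reach the latter surface, and the sides of the polygons meet $\partial\Om$ finitely often. So $\partial B$ is piecewise smooth.

The interior of $B$ is connected. Indeed, each plate is connected, and each rod crosses every plate. Each cube is crossed by a rod, and each holder ends inside a plate. The upper caps over $Q$ rest on the common layer $u_Q-\gamma\le z\le u_Q-\gamma/2$ over $Q\cap\Om$, and each component of the interior of this layer contains the end of a rod. The same is true of the lower caps.

Finally, let $x\in\Int(D\cap\Om)$. We check that the broken line given by Lemma \ref{mirrors} meets $B$ only at its vertices.
\begin{itemize}
\item It is close to $\mathcal W_1$, so it misses the plates, rods and cubes.
\item As $\mu\to0$, a holder shrinks to a horizontal segment that meets $\mathcal W_1$ only at its own focus. So it could obstruct only the segments arriving at or leaving its own mirror. This is excluded by (\ref{behind}).
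\item The two vertical half-lines meet the caps only at their endpoints. The inclined segments miss the caps of other squares by the choice of $\gamma$.
\item Of the inclined segments, only the first is high enough to meet the upper caps of $Q$. By (\ref{behind}) it stays above the graph of $U_D$ while it is over $Q$. Its projection remains in one sector at $y_Q$, so in case A it passes over no other polygon of $Q$. In case B it can cross a line $y_Q'q$ only towards the side containing $y_Q$. So it passes only over polygons of smaller rank, whose caps are below the graph of $U_D$. The last inclined segment and the lower caps are treated in the same way.
\end{itemize}
Particles with $x\notin\Om$ miss $B$. Thus $B$ is invisible, with three reflections in case A and four in case B.

(b) Repeat the construction with schemes of type A$^\circ$ or B$^\circ$. There are now no lower caps, and the rods are continued down to a positive height below all cubes and plates. The outgoing half-lines start at the foci of the level $\zeta'$, and are included in $\mathcal W$ and $\mathcal W_1$. They add no volume, cross no plate, and miss the rods. All other checks are unchanged, and each particle makes one reflection fewer.
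\end{proof}

We now bound the number of reflections from below.

\begin{proposition}\label{lower}
(a) A body of zero resistance has $m(B)\ge2$, and an invisible body has $m(B)\ge3$.

(b) If the body is inscribed in $\Om\times[0,h]$ and $\ker\Om$ has interior points, these bounds become $3$ and $4$. If $\Om$ is convex, no inscribed body has zero resistance.
\end{proposition}

\begin{proof}
(a) A single reflection changes the velocity. If a particle returned to its line after two reflections, both reflection points would lie on that line. The first reflection would then send the particle straight up, and it would escape.

(b) Suppose that a particle goes from a point over $x\in\Int\ker\Om$ straight to a reflection point over $y$. We claim that $y\in\Int\Om$. Assume that $y\in\partial\Om$, and let $V\subset\ker\Om$ be an open disc about $x$. No point $y+\tau(y-x')$ with $\tau>0$, $x'\in V$ belongs to $\Om$, since $y$ is interior to the convex hull of that point and $V$. Hence the outer normal $n$ to $B$ at the reflection point satisfies $n\cdot(y-x',s)\ge0$ for all $x'\in V$ and $s\in\R$. So $n$ is horizontal and $n\cdot(y-x,0)>0$. The particle would then arrive from inside $B$, which proves the claim.

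Let a particle fall over $x\in\Int\ker\Om$. Suppose that it leaves with velocity $v_0$ after at most two reflections, or returns to its line after at most three. By the claim, its whole trajectory lies over a segment $[x,y]\subset\Int\Om$. But it cannot cross $\Int\Om\times\{c\}$: at a regular point of $\partial B$ in this set the tangent plane is horizontal, and the particle is turned back. This contradiction gives the two bounds.

If $\Om$ is convex, the claim applies to all reflections in turn and leads to the same contradiction. This last statement is Proposition 1 of \cite{AP}.
\end{proof}

\noindent{\bf Remark.} Proposition 2(b) in the arXiv version of \cite{AP} states that invisibility requires four reflections. Its parity argument does not account for the change of orientation of a beam passing through a focal line, and the correct bound is three. A simple example is the ring $1\le|x|\le2$, $2|z|\le(|x|+1)^2-1$. Each particle that hits it is sent to the opposite inner wall at height $0$, and comes back symmetrically. A thin-mirror example made of two parabolic mirrors and a flat one already appears in \cite[Fig.~3(a)]{PR2}, where it is attributed to Wikipedia.

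\medskip
Thus the numbers of reflections in Theorem \ref{t1} are optimal. For bodies inscribed in $\Om\times[0,h]$, with any $h>0$, the least value of $m(B)$ is as follows.

\begin{center}
\begin{tabular}{l|c|c}
base $\Om$ & zero resistance & invisible\\ \hline
not star-shaped & 2 & 3\\
nonconvex, $\Int\ker\Om\ne\emptyset$ & 3 & 4\\
convex & impossible & impossible
\end{tabular}
\end{center}

We close with questions that the constructions above do not settle.

\begin{enumerate}
\item The table omits the case where $\ker\Om$ is a point or a segment. Inscribed invisible bodies exist there by Theorem \ref{t2}, and the least number of reflections is $3$ or $4$. For which of these bases is it $3$?
\item How many smooth faces are needed in Theorem \ref{t1} as $\ve\to0$, and in Theorem \ref{t2} as $h\to0$?
\item Does Theorem \ref{t1} hold for two directions at once, with the same numbers of reflections?
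\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AP} A. Aleksenko and A. Plakhov. {\it Bodies of zero resistance and bodies invisible in one direction}. Nonlinearity {\bf 22}, 1247--1258 (2009); arXiv:0809.0108.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz. {\it Problems and results on 3-chromatic hypergraphs and some related questions}. In: Infinite and Finite Sets, North-Holland, 609--627 (1975).

\bibitem{Ka} J.-P. Kahane. {\it Trois notes sur les ensembles parfaits lin\'eaires}. Enseign. Math. {\bf 15}, 185--192 (1969).

\bibitem{Ke} U. Keich. {\it On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$}. Bull. London Math. Soc. {\bf 31}, 213--221 (1999).

\bibitem{LZ} A. Logunov and D. Zakharov. {\it A fractal-like configuration of point-line pairs for the minimal distance problem}. arXiv:2511.10509.

\bibitem{M} P. Mattila. {\it Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press (1995).

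\bibitem{P09} A. Plakhov. {\it Scattering in billiards and problems of Newtonian aerodynamics}. Russian Math. Surveys {\bf 64}, 873--938 (2009).

\bibitem{P14} A. Plakhov. {\it Newton's problem of minimal resistance under the single-impact assumption}. arXiv:1405.0122.

\bibitem{P15} A. Plakhov. {\it Plane sets invisible in finitely many directions}. arXiv:1510.06079.

\bibitem{PR1} A. Plakhov and V. Roshchina. {\it Invisibility in billiards}. arXiv:1009.1104.

\bibitem{PR2} A. Plakhov and V. Roshchina. {\it Fractal bodies invisible in 2 and 3 directions}. arXiv:1107.5667.

\bibitem{PTT} A. Plakhov, S. Tabachnikov and D. Treschev. {\it Billiard transformations of parallel flows: a periscope theorem}. arXiv:1602.07961.

\end{thebibliography}

\end{document}
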